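\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Discarding graphs for FDR control of the Benjamini--Krieger--Yekutieli multiple-stage step-up procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamini--Hochberg procedure is conservative when many hypotheses are false. A natural remedy is to repeat it, each time at a level that is raised according to the rejections already made. Benjamini, Krieger and Yekutieli (2006) proposed such a multiple-stage step-up procedure. Control of the false discovery rate (FDR) is known for a two-stage version and for a less powerful step-down version, but to our knowledge it has remained open for the procedure itself. We prove it for independent p-values, for every level and every number of hypotheses, and the null p-values may be conservative. The proof resembles the ADDIS-Graph of online testing: a conserved unit of mass is passed along a graph as hypotheses are discarded, and it only moves to nodes that do not involve the discarded p-value. The argument covers any number of stages and shows that the finite-sample offset in the original constants can be removed. The resulting procedure exhausts the level up to an exponentially small term in Dirac-uniform configurations whose null proportion exceeds the level. We also enlarge the step-down constants of Gavrilov, Benjamini and Sarkar (2009).
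\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that $m$ hypotheses $H_1,\ldots,H_m$ are tested with ordered p-values $P_{(1)}\le\cdots\le P_{(m)}$. The procedure of Benjamini \& Hochberg (1995) \cite{BH}, abbreviated BH, finds the largest $l$ with $P_{(l)}\le \alpha l/m$ and rejects the hypotheses with the $l$ smallest p-values. For independent p-values its false discovery rate (FDR) is at most $\alpha m_0/m$, where $m_0$ is the number of true hypotheses. Hence, the share of the level that belongs to false hypotheses is never used.

For the familywise error rate, Holm (1979) \cite{Holm} recovers this share by repeating the Bonferroni test on the remaining hypotheses. Benjamini, Krieger \& Yekutieli (2006) \cite{BKY} proposed the counterpart for the FDR. Their \emph{multiple-stage linear step-up procedure} (MST) repeats BH at increasing levels until no further hypothesis is rejected. In closed form, it rejects the hypotheses with the $k$ smallest p-values, where
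\begin{align}
k=\max\left\{i\le m:\ \text{for every } j\le i \text{ there is } l\ge j \text{ with } P_{(l)}\le \frac{\alpha l}{m+1-j(1-\alpha)}\right\}
\label{eq:mst}
\end{align}
and $k=0$ if there is no such $i$. They proved FDR control for a two-stage procedure that works with the reduced level $\alpha/(1+\alpha)$, but not for \eqref{eq:mst}. Gavrilov, Benjamini \& Sarkar (2009) \cite{GBS} proved it for the step-down procedure in which only $l=j$ is allowed. We are not aware of a proof for \eqref{eq:mst} itself.

The constants in \eqref{eq:mst} leave very little room for a proof. They are close to the asymptotically optimal rejection curve of Finner, Dickhaus \& Roters (2009) \cite{FDR09}, whose critical values are $\alpha r/(m-(1-\alpha)r)$. Step-up tests based on this curve have to be modified in finite samples, for instance by a numerically determined offset \cite{FGD}. The related procedures of Blanchard \& Roquain (2009) \cite{BR09} shrink and truncate the critical values.

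The same curve appears in online multiple testing. Tian \& Ramdas (2019) \cite{TR}, building on Ramdas et al.\ (2018) \cite{SAFFRON}, control the FDR of adaptive discarding (ADDIS) procedures through the condition
\begin{align}
\sum_j \frac{\alpha_j}{\tau_j-\lambda_j}\,\one\{\lambda_j<P_j\le\tau_j\}\le \alpha\,(r\vee 1),
\label{eq:addis}
\end{align}
where $\alpha_j$ are the individual levels and $r$ is the number of rejections. If $\tau_j=1$ and $\lambda_j=\alpha_j=t$, only accepted hypotheses are charged, and for $1\le r<m$ the condition reads $t\le\alpha r/(m-(1-\alpha)r)$. However, the online theory requires $\alpha_j$ to be fixed without looking at $P_j$. In \eqref{eq:mst} the final level depends on all p-values.

The usual leave-one-out argument does not close this gap. Suppose that $r$ hypotheses are rejected without $H_i$, and that $H_i$ would enter at rank $l$ with threshold $t$. Charging $H_i$ on the event that it is accepted works if $t/(1-t)\le\alpha l/(m-r)$. For the MST,
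\[
\frac{t}{1-t}=\frac{\alpha l}{m-r-\alpha(l-r-1)}.
\]
The required bound holds in the step-down case $l=r+1$. It fails as soon as $H_i$ carries other hypotheses with it, which is the purpose of a step-up stage.

Our solution resembles the ADDIS-Graph of Fischer, Bofill Roig \& Brannath (2023) \cite{FBB}, which builds on the graphical approach of Bretz et al.\ (2009) \cite{Bretz}. There, a discarded hypothesis passes its level along arrows whose weights sum to at most one, and error control follows because no level is created on the way. Dependence is handled by rerouting the level, so that it only reaches recipients that are not in conflict with the sender. Our proof has analogues of these two features. The nodes of our graph are p-value vectors, and an arrow discards one falsely rejected hypothesis. The outgoing weights of a node then sum to its false discovery proportion, and the recipient of an arrow does not involve the discarded p-value. This turns FDR control into a bound on the mass that passes through each rejection set.

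\subsection{Overview of the paper}

Section~\ref{sec:setting} fixes the assumptions. In Section~\ref{sec:stagewise} we define a class of stagewise procedures, state their FDR control and deduce it for the MST. Section~\ref{sec:graph} introduces the graph behind this result. In Section~\ref{sec:improvement} we improve the MST uniformly and determine the exact FDR of the improvement in Dirac-uniform configurations. Extensions and a data example follow in Sections~\ref{sec:extensions} and~\ref{sec:application}. The proofs are collected in the Appendix.

\section{Problem setting}\label{sec:setting}

Let $\alpha\in(0,1)$ and $[m]=\{1,\ldots,m\}$. Let $I_0\subseteq[m]$ be the index set of true hypotheses, $m_0=|I_0|$ and $m_1=m-m_0$. For $S\subseteq[m]$ we write $\FDP(S)=|S\cap I_0|/(|S|\vee1)$. A procedure is a measurable map $\cR$ that assigns a rejection set $\cR(p)\subseteq[m]$ to each vector $p$. With $P=(P_1,\ldots,P_m)$, its false discovery rate is $\FDR=\E[\FDP(\cR(P))]$.

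We assume that each null p-value is valid given the vector $P_{-i}$ of the other p-values:
\begin{align}
\Prob(P_i\le x\mid P_{-i})\le x\qquad\text{for all } x\ge0,\ i\in I_0.
\label{eq:valid}
\end{align}
This holds if the null p-values are valid, mutually independent and independent of the non-null p-values. The null p-values may be discrete or conservative, and the non-null p-values may have any joint distribution.

It is convenient to define procedures for all $p\in[0,\infty]^m$. We write $p^i$ for the vector $p$ with its $i$-th entry replaced by $\infty$, and say that $H_i$ has been \emph{discarded}.

\section{Stagewise procedures with FDR control}\label{sec:stagewise}

We first describe a single stage.

\begin{definition}[Base rule]
A \emph{base rule} is a family of procedures $B(\cdot\,;s)$, indexed by a slope $s\ge0$, with the following properties.
\begin{enumerate}
\item[(B1)] If $p\le p'$ coordinatewise and $s\ge s'$, then $B(p';s')\subseteq B(p;s)$.
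\item[(B2)] If $i\notin B(p;s)$, then $B(p^i;s)=B(p;s)$.
\item[(B3)] If $i\in B(p;s)$, then $p_i\le s\,|B(p;s)|$.
\end{enumerate}
\end{definition}

Property (B3) is the self-consistency condition of Blanchard \& Roquain (2008) \cite{BR08}. The two main examples are the linear step-up rule $B^{\mathrm{up}}$ and the linear step-down rule $B^{\mathrm{down}}$. With $N(x)=|\{i:p_i\le x\}|$, they reject $\{i:p_i\le sk\}$, where
\[
k=\max\{l\ge0:N(sl)\ge l\}\quad\text{and}\quad k=\max\{l\ge0:N(sj)\ge j\text{ for all }j\le l\},
\]
respectively. Thus $B^{\mathrm{up}}(\cdot\,;s)$ is BH at level $ms$.

\begin{definition}[Stagewise procedure]
Let $B$ be a base rule, $T\in\mathbb N$ and $0\le s_0\le s_1\le\cdots\le s_{m-1}<1/m$. Put $s_m=s_{m-1}$. The \emph{stagewise procedure} computes
\[
S_0=\emptyset,\qquad S_{t+1}=B\big(p;s_{|S_t|}\big)\quad(t=0,\ldots,T-1)
\]
and rejects $\cR(p)=S_T$.
\end{definition}

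\begin{theorem}\label{theo:main}
Under \eqref{eq:valid}, every stagewise procedure satisfies
\begin{align}
\E\left[\big(1-\FDP(\cR(P))\big)\,\frac{1-R\,s_R}{1-m\,s_R}\right]\ge1,\qquad\text{where } R=|\cR(P)|.
\label{eq:main}
\end{align}
In particular, it controls the FDR at level $\alpha$ if
\begin{align}
s_r\le s_r^*:=\frac{\alpha}{m-(1-\alpha)r}\qquad\text{for } r=0,\ldots,m-1.
\label{eq:slopes}
\end{align}
\end{theorem}

The slopes $s_r^*$ are increasing and smaller than $1/m$, so they may be used themselves. The threshold $rs_r^*$ lies on the asymptotically optimal rejection curve, with no finite-sample adjustment. The next lemma connects the theorem to the procedures of Section~\ref{sec:intro}.

\begin{lemma}\label{lem:identify}
The rules $B^{\mathrm{up}}$ and $B^{\mathrm{down}}$ are base rules. For either of them, the stagewise procedure with $T=m$ makes
\begin{align}
k=\min\{r\ge0:|B(p;s_r)|\le r\}
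\label{eq:fixed}
\end{align}
rejections, and $\cR(p)=B(p;s_k)$. Moreover:
\begin{enumerate}
\item[(a)] With $B^{\mathrm{up}}$ and $s_r=\alpha/(m+\alpha-(1-\alpha)r)$ for $r<m$, it is the MST \eqref{eq:mst}.
\item[(b)] With $B^{\mathrm{down}}$, it is the step-down test with critical values $j\,s_{j-1}$, $j\in[m]$.
\end{enumerate}
\end{lemma}

The slopes in (a) satisfy \eqref{eq:slopes}, which settles the question about the MST.

\begin{corollary}\label{cor:mst}
Under \eqref{eq:valid}, the multiple-stage linear step-up procedure \eqref{eq:mst} controls the FDR at level $\alpha$, for every $m\in\mathbb N$ and every $\alpha\in(0,1)$.
\end{corollary}

The step-up stages can make a large difference. For example, let $m=15$ and $\alpha=0.05$, and suppose that five p-values equal $0.01$ and the others equal $1$. The step-down version stops without a rejection, while the MST rejects all five hypotheses.

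\section{The discarding graph}\label{sec:graph}

We call a procedure $\cR$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $p\le p'$ implies $\cR(p')\subseteq\cR(p)$,
\item[(R2)] $i\notin\cR(p)$ implies $\cR(p^i)=\cR(p)$, and
\item[(R3)] $p_i=\infty$ implies $i\notin\cR(p)$.
\end{enumerate}
We say that it \emph{has slope} $s$ if $p_i\le s|\cR(p)|$ for all $p$ and all $i\in\cR(p)$.

\begin{definition}[Discarding graph]
Let $\cR$ be regular. The nodes of its \emph{discarding graph} are the vectors $p\in[0,\infty]^m$. For each $i\in\cR(p)\cap I_0$ there is an arrow from $p$ to $p^i$ with weight $1/|\cR(p)|$. For $S\subseteq[m]$, the \emph{mass through} $S$ is defined by
\begin{align}
M_S(p)=\one\{\cR(p)=S\}+\sum_{i\in\cR(p)\cap I_0}\frac{M_S(p^i)}{|\cR(p)|}.
\label{eq:mass}
\end{align}
\end{definition}

By (R3), each arrow reduces the number of finite entries, so the recursion terminates. To interpret it, place a unit of mass at $p$ and let it flow along the arrows. A node with rejection set $S$ passes on the fraction $\FDP(S)$ of what it receives and keeps the rest. The quantity $M_S(p)$ is the total mass received by nodes with rejection set $S$. The graph depends on the unknown set $I_0$ and is used only in the analysis.

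\begin{lemma}[Conservation]\label{lem:conservation}
For every regular procedure and every $p$,
\[
\sum_{S\subseteq[m]}\big(1-\FDP(S)\big)M_S(p)=1.
\]
\end{lemma}

For example, let $m=3$ and $I_0=\{2,3\}$. Suppose that $\cR(p)=\{1,2,3\}$, that $\cR(p^3)=\{1,2\}$, and that only $H_1$ is rejected once $H_2$ is discarded. Then $M_{\{1,2,3\}}=1$, $M_{\{1,2\}}=1/3$ and $M_{\{1\}}=1/3+1/6$. The three sets keep the masses $1/3$, $1/6$ and $1/2$.

If we replace $M_S(p)$ by $\Prob(\cR(P)=S)$ in Lemma~\ref{lem:conservation}, the sum becomes $1-\FDR$. It therefore suffices to show that
\[
(1-\alpha)\,\E[M_S(P)]\le\Prob(\cR(P)=S)\qquad\text{for every } S.
\]
The first step describes the effect of discarding a true hypothesis, whether it is rejected or not.

\begin{lemma}\label{lem:balance}
Let $\cR$ be regular. Then $0\le M_S\le1$, and $M_S(p)=0$ unless $S\subseteq\cR(p)$. Furthermore, for every set $C$ with $\cR(p)\subseteq C\subseteq[m]$,
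\begin{align}
\sum_{i\in C\cap I_0}M_S(p^i)\le|C|\,M_S(p)-|S|\,\one\{\cR(p)=S\}.
\label{eq:balance}
\end{align}
Equality holds if $C\setminus\cR(p)\subseteq I_0$.
\end{lemma}

The mass $M_S(P^i)$ behind an arrow is a function of $P_{-i}$. Hence, we can average the weight of the arrow over $P_i$ separately. Combined with \eqref{eq:balance} for $C=[m]$, this gives a linear inequality for the expected mass.

\begin{lemma}\label{lem:expected}
Let $\cR$ be regular with slope $s<1/m$. Under \eqref{eq:valid},
\[
\E[M_S(P)]\le\frac{1-s|S|}{1-sm}\,\Prob(\cR(P)=S)\qquad\text{for all } S\subseteq[m].
\]
\end{lemma}

For a stagewise procedure this lemma could only be applied with the largest slope $s_{m-1}$, since the mass may reach $S$ from much larger rejection sets. What we need is the slope $s_{|S|}$. We obtain it by rerouting the mass through the graph of a smaller procedure. The next lemma shows that $S$ loses no mass in this way.

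\begin{lemma}[Rerouting]\label{lem:reroute}
Let $\cR$ and $\cR'$ be regular, with masses $M_S$ and $M_S'$. Suppose that, for all $p$, we have $\cR'(p)\subseteq\cR(p)$, and $\cR'(p)=S$ if and only if $\cR(p)=S$. Then $M_S\le M'_S$.
\end{lemma}

A suitable $\cR'$ is found by freezing the slope once $|S|$ hypotheses are rejected.

\begin{lemma}\label{lem:freeze}
Let $\cR$ be a stagewise procedure, $S\subseteq[m]$ and $r=|S|$. Let $\cR'$ be the stagewise procedure with the same $B$ and $T$ and with slopes $s'_k=s_{\min(k,r)}$. Then $\cR$ and $\cR'$ satisfy the assumptions of Lemma~\ref{lem:reroute}, and $\cR'$ has slope $s_r$.
\end{lemma}

Theorem~\ref{theo:main} follows by combining these lemmas, with a separate frozen procedure for each size of $S$.

\section{A uniform improvement of the multiple-stage procedure}\label{sec:improvement}

The slopes of the MST differ from $s_r^*$ by the offset $\alpha$ in the denominator. By Theorem~\ref{theo:main} this offset is unnecessary. We denote by $\mathrm{MST}^*$ the stagewise procedure with base rule $B^{\mathrm{up}}$, slopes $s_r^*$ and $T=m$. It starts with BH at level $\alpha$. After $r<m$ rejections it reruns BH at level
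\[
\frac{\alpha}{1-(1-\alpha)r/m},
\]
and it stops when the number of rejections no longer changes.

\begin{proposition}\label{prop:dominance}
The $\mathrm{MST}^*$ controls the FDR at level $\alpha$ under \eqref{eq:valid}. For every $p$, its rejection set contains that of every stagewise procedure satisfying \eqref{eq:slopes}. This includes BH, the MST and the step-down procedure of \cite{GBS}. It also contains the rejection set of the two-stage procedure of \cite{BKY} whenever the first stage of the latter rejects at most $m/2$ hypotheses.
\end{proposition}

To see how much of the level is used, we consider the Dirac-uniform configurations, which are the standard benchmark for procedures of this kind \cite{FDR09,FGD}. In these, the non-null p-values are zero and the null p-values are independent and uniform on $[0,1]$. For the $\mathrm{MST}^*$, inequality \eqref{eq:main} then becomes an identity.

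\begin{proposition}\label{prop:exact}
In every Dirac-uniform configuration, the $\mathrm{MST}^*$ has
\[
\FDR=\alpha\left(1-\frac{m_1}{m}\,\Prob(R=m)\right).
\]
If $\pi_0=m_0/m>\alpha$, then $\Prob(R=m)\le2\exp\{-m(\pi_0-\alpha)^4/2\}$.
\end{proposition}

Thus the FDR equals $\alpha$ under the global null and is exponentially close to $\alpha$ for each fixed $\pi_0>\alpha$, whereas BH has FDR $\pi_0\alpha$. The restriction on $\pi_0$ is natural, because a procedure that rejects all false hypotheses has FDR at most $\pi_0$.

\section{Extensions}\label{sec:extensions}

\subsection{Larger constants for the step-down test}

A common finite-sample adjustment of the asymptotically optimal rejection curve uses the critical values
\begin{align}
\frac{\alpha j}{m+\beta-j(1-\alpha)},\qquad j\in[m],
\label{eq:beta}
\end{align}
with an offset $\beta\ge0$ \cite{FDR09,FGD}. The theorem of Gavrilov et al.\ (2009) \cite{GBS} covers the step-down test with $\beta=1$.

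\begin{corollary}\label{cor:stepdown}
Under \eqref{eq:valid}, the step-down test with critical values \eqref{eq:beta} controls the FDR at level $\alpha$ for every $\beta\ge1-\alpha$. No smaller offset is valid for all $m$.
\end{corollary}

\subsection{Discarding conservative p-values}

So far, discarding took place only in the proof. If the null p-values are expected to be conservative, it can also be part of the procedure, as proposed by Zhao et al.\ (2019) \cite{ZSS} and Ellis et al.\ (2020) \cite{EPG}. Their conditioning argument applies without change.

\begin{corollary}\label{cor:discard}
Fix $\tau\in(0,1]$ and assume that $\Prob(P_i\le x\tau\mid P_{-i})\le x\,\Prob(P_i\le\tau\mid P_{-i})$ for all $x\in[0,1]$ and $i\in I_0$. Let $D=\{i:P_i\le\tau\}$. Then the $\mathrm{MST}^*$ applied to the $|D|$ values $P_i/\tau$, $i\in D$, controls the FDR at level $\alpha$.
\end{corollary}

If this procedure makes $r$ rejections with $0<r<|D|$, its final threshold $t$ on the original scale satisfies $(|D|-r)\,t/(\tau-t)=\alpha r$. This is \eqref{eq:addis} with equality, for $\tau_j=\tau$ and $\lambda_j=\alpha_j=t$.

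\subsection{Structured hypotheses}

Suppose that only the rejection sets in a family $\mathcal K$ are permitted, where $\mathcal K$ contains $\emptyset$ and is closed under unions. For example, a secondary hypothesis may only be rejected together with its primary hypothesis. Let $B(p;s)$ be the union of all $S\in\mathcal K$ such that $p_i\le s|S|$ for all $i\in S$.

The union has this property as well, which gives (B3). It can only grow if $s$ increases or $p$ decreases, which gives (B1). It keeps the property when a hypothesis outside of it is discarded, which together with (B1) gives (B2). Hence, Theorem~\ref{theo:main} allows this constrained rule to be iterated with the slopes $s_r^*$.

\section{Application to a myocardial infarction trial}\label{sec:application}

We illustrate the computation with the 15 p-values from the trial discussed by Benjamini \& Hochberg (1995) \cite{BH}:
\begin{gather*}
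0.0001,\ 0.0004,\ 0.0019,\ 0.0095,\ 0.0201,\ 0.0278,\ 0.0298,\ 0.0344,\\
0.0459,\ 0.3240,\ 0.4262,\ 0.5719,\ 0.6528,\ 0.7590,\ 1.
\end{gather*}
We do not claim that these endpoints satisfy \eqref{eq:valid}. Table~\ref{tab:example} lists the stages for $\alpha=0.05$. Both multiple-stage procedures end with nine rejections, as does the step-down version. BH makes four rejections and the two-stage procedure of \cite{BKY} makes eight.

\begin{table}[h]
\centering
\caption{BH level and number of rejections at each stage.}\label{tab:example}
\begin{tabular}{ccccc}
\toprule
&\multicolumn{2}{c}{MST}&\multicolumn{2}{c}{$\mathrm{MST}^*$}\\
Stage&Level&Rejections&Level&Rejections\\
\midrule
1&0.0498&4&0.0500&4\\
2&0.0667&8&0.0670&8\\
3&0.1007&9&0.1014&9\\
4&0.1154&9&0.1163&9\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

Benjamini et al.\ (2006) \cite{BKY} suggested repeating BH until it finds nothing new. We have shown that this is valid in finite samples under independence, with their constants and with slightly larger ones, and for any prespecified number of stages. Our conservation argument, which resembles that of the ADDIS-Graph \cite{FBB}, replaces the usual bound for each hypothesis by a bound for each rejection set. For a fixed set, the slopes of all later stages can be frozen, and this removes the difficulty caused by the step-up stages.

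The comparisons in Proposition~\ref{prop:dominance} do not extend to every adaptive method. The procedure of Storey et al.\ (2004) \cite{STS} also learns from moderately small p-values that are not rejected, and it can be more powerful when the effects are weak. The minimally adaptive BH procedure of Solari \& Goeman (2017) \cite{SG} uses a slightly larger slope than $s_1^*$ after a single rejection.

Our results rely on \eqref{eq:valid} and say nothing about positively dependent p-values in general. In addition, Lemma~\ref{lem:expected} uses that all hypotheses share one slope. Whether a similar inequality holds with unequal prior weights, or under local dependence, is a question for future work.

\appendix
\section{Proofs}

We first prove the lemmas of Section~\ref{sec:graph} and then the remaining statements in their order of appearance. By ``induction on $p$'' we mean induction on the number of finite entries of $p$. If there are none, then $\cR(p)=\emptyset$ and the sum in \eqref{eq:mass} is empty, so each induction step below also covers the base case.

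\begin{proof}[Proof of Lemma~\ref{lem:conservation}]
Denote the left-hand side by $L(p)$. Multiplying \eqref{eq:mass} by $1-\FDP(S)$ and summing over $S$ gives
\[
L(p)=1-\FDP(\cR(p))+\sum_{i\in\cR(p)\cap I_0}\frac{L(p^i)}{|\cR(p)|}.
\]
By induction on $p$, each $L(p^i)$ in the sum equals $1$. The sum is then $\FDP(\cR(p))$, so $L(p)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Suppose that $S\not\subseteq\cR(p)$. By (R1), also $S\not\subseteq\cR(p^i)$ for all $i$. Hence $M_S(p)=0$ by induction on $p$.

In particular, (R3) gives $M_S(p^i)=0$ for $i\in S$. Therefore $M_S(p)=1$ if $\cR(p)=S$. Otherwise, $M_S(p)$ is a combination of values $M_S(p^i)$ with non-negative weights that sum to at most one. Induction on $p$ gives $0\le M_S\le1$.

Next we show that
\begin{align}
M_S(p^j)=M_S(p)\qquad\text{for all } j\notin\cR(p).
\label{eq:invariant}
\end{align}
By (R2), $\cR(p^j)=\cR(p)$. For $i\in\cR(p)\cap I_0$, (R1) gives $j\notin\cR(p^i)$. By induction on $p$,
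\[
M_S\big((p^j)^i\big)=M_S\big((p^i)^j\big)=M_S(p^i).
\]
Thus the recursions \eqref{eq:mass} at $p$ and at $p^j$ agree term by term, which proves \eqref{eq:invariant}.

Finally, we split the sum in \eqref{eq:balance} into two parts. Multiplying \eqref{eq:mass} by $|\cR(p)|$ yields
\[
\sum_{i\in\cR(p)\cap I_0}M_S(p^i)=|\cR(p)|\,M_S(p)-|S|\,\one\{\cR(p)=S\},
\]
where both sides vanish if $\cR(p)=\emptyset$. By \eqref{eq:invariant},
\[
\sum_{i\in(C\setminus\cR(p))\cap I_0}M_S(p^i)=\big|(C\setminus\cR(p))\cap I_0\big|\,M_S(p)\le\big(|C|-|\cR(p)|\big)M_S(p),
\]
with equality if $C\setminus\cR(p)\subseteq I_0$. Adding the last two displays proves \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expected}]
We first show that, for $i\in I_0$,
\begin{align}
\E\left[\frac{\one\{i\in\cR(P)\}}{|\cR(P)|\vee1}\ \middle|\ P_{-i}\right]\le s.
\label{eq:loo}
\end{align}
This bound is standard \cite{BR08}, and we include its short proof. Fix $P_{-i}$. Let $g(u)$ be the number of rejections when $P_i=u$, and let $J$ be the set of $u$ for which $H_i$ is rejected. We may assume $J\ne\emptyset$. Let $k\ge1$ be the minimum of $g$ on $J$, attained at $u_0\in J$. If $u\in J$ and $u\le u_0$, then $u\le u_0\le sk$. If $u\in J$ and $u>u_0$, then $g(u)=k$ by (R1), and again $u\le sk$. Hence the ratio in \eqref{eq:loo} is at most $\one\{P_i\le sk\}/k$, and \eqref{eq:valid} gives \eqref{eq:loo}.

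Now write $h=\E[M_S(P)]\le1$ and $z=\Prob(\cR(P)=S)$. Since $M_S(P^i)$ is a non-negative function of $P_{-i}$, we obtain
\begin{align}
h&=z+\sum_{i\in I_0}\E\left[\frac{\one\{i\in\cR(P)\}}{|\cR(P)|\vee1}\,M_S(P^i)\right]\notag\\
&\le z+s\,\E\left[\sum_{i\in I_0}M_S(P^i)\right]\label{eq:first}\\
&\le z+s\,(mh-|S|z).\label{eq:second}
\end{align}
The three steps use \eqref{eq:mass}, \eqref{eq:loo} and \eqref{eq:balance} with $C=[m]$, respectively. Rearranging gives $(1-sm)h\le(1-s|S|)z$, and $1-sm>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reroute}]
We use induction on $p$. If $\cR(p)=\emptyset$, then $\cR'(p)=\emptyset$ and both masses equal $\one\{S=\emptyset\}$. Otherwise put $C=\cR(p)$, which contains $\cR'(p)$. The induction hypothesis and \eqref{eq:balance} for $\cR'$ give
\begin{align}
M_S(p)&\le\one\{C=S\}+\frac1{|C|}\sum_{i\in C\cap I_0}M'_S(p^i)\notag\\
&\le\one\{C=S\}+M'_S(p)-\frac{|S|}{|C|}\,\one\{\cR'(p)=S\}.\label{eq:compare}
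\end{align}
Since $\cR'(p)=S$ if and only if $C=S$, the two indicator terms cancel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
Consider any stagewise procedure. Its sets are nested: we have $S_0\subseteq S_1$, and $S_{t-1}\subseteq S_t$ implies $s_{|S_{t-1}|}\le s_{|S_t|}$ and thus $S_t\subseteq S_{t+1}$ by (B1). In the same way, induction on $t$ shows that $S_t$ can only shrink when $p$ increases, or when the slopes are replaced by a smaller non-decreasing sequence. This gives (R1) and $\cR'(p)\subseteq\cR(p)$.

If $i\notin S_T$, then $i\notin S_t$ for all $t\le T$. By (B2) and induction on $t$, discarding $H_i$ changes none of the sets $S_t$. This is (R2), and (R3) follows from (B3). Thus $\cR$ and $\cR'$ are regular. All slopes of $\cR'$ are at most $s_r$, so (B3) for its last stage shows that $\cR'$ has slope $s_r$.

Suppose that one of the two procedures ends with $S$. By nestedness, all of its intermediate sets have at most $r$ elements. Since $s'_k=s_k$ for $k\le r$, induction on $t$ shows that the other procedure produces the same sets. Hence it also ends with $S$.
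\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix $S\subseteq[m]$, put $r=|S|$ and take $\cR'$ from Lemma~\ref{lem:freeze}. Lemma~\ref{lem:reroute}, followed by Lemma~\ref{lem:expected} for $\cR'$, gives
\[
\E[M_S(P)]\le\E[M'_S(P)]\le\frac{1-rs_r}{1-ms_r}\,\Prob(\cR'(P)=S)=\frac{1-rs_r}{1-ms_r}\,\Prob(\cR(P)=S).
\]
We multiply by $1-\FDP(S)\ge0$ and sum over $S$. By Lemma~\ref{lem:conservation}, the left-hand side sums to $1$. This proves \eqref{eq:main}.

For $r<m$, the inequality $(1-rs_r)/(1-ms_r)\le1/(1-\alpha)$ is equivalent to $s_r(m-(1-\alpha)r)\le\alpha$, which is \eqref{eq:slopes}. For $r=m$ the ratio equals $1$. Hence \eqref{eq:main} and \eqref{eq:slopes} imply $1\le(1-\FDR)/(1-\alpha)$, that is, $\FDR\le\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identify}]
For both rules, the index $k$ in their definition satisfies $N(sk)\ge k$ and, by maximality, $N(s(k+1))\le k$. So exactly $k$ hypotheses are rejected, which gives (B3). The index $k$ cannot decrease when $s$ increases or $p$ decreases, which gives (B1). Discarding a p-value larger than $sk$ leaves $N$ unchanged on $[0,sk]$ and does not increase it elsewhere. Thus $k$ is unchanged, which gives (B2).

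Now put $b(r)=|B(p;s_r)|$ and $r_t=|S_t|$, so that $r_{t+1}=b(r_t)$. The function $b$ is non-decreasing. From here on, let $k$ be the number in \eqref{eq:fixed}, which exists since $b(m)\le m$. If $r_t\le k$, then $r_{t+1}\le b(k)\le k$. If $r_t<k$, then $r_{t+1}>r_t$. Hence $r_m=k$. Moreover, $S_m\subseteq B(p;s_k)$ by (B1), and $b(k)\le k$, so $S_m=B(p;s_k)$.

(a) Here $s_{j-1}=\alpha/(m+1-j(1-\alpha))$. The condition for $j$ in \eqref{eq:mst} therefore says that $b(j-1)\ge j$. The largest $i$ such that this holds for all $j\le i$ is the number in \eqref{eq:fixed}.

(b) Let $k'$ be the number of rejections of the step-down test with critical values $js_{j-1}$. If $r<k'$, then $p_{(j)}\le js_{j-1}\le js_r$ for all $j\le r+1$, so $b(r)>r$. If $k'<m$, then $p_{(k'+1)}>(k'+1)s_{k'}$, so $b(k')\le k'$. This last inequality also holds if $k'=m$. Hence $k=k'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dominance}]
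FDR control is given by Theorem~\ref{theo:main}. If a base rule rejects $l$ hypotheses at slope $s$, then (B3) gives $N(sl)\ge l$, and all rejected p-values are at most $sl$. Hence $B(p;s)\subseteq B^{\mathrm{up}}(p;s)$. By Lemma~\ref{lem:identify}, the $\mathrm{MST}^*$ rejects $S^*=B^{\mathrm{up}}(p;s^*_k)$ with $k=|S^*|$, where $s_m^*=s_{m-1}^*$. For a stagewise procedure satisfying \eqref{eq:slopes}, the inclusion $S_t\subseteq S^*$ implies $s_{|S_t|}\le s_k^*$ and thus $S_{t+1}\subseteq S^*$. This proves the first inclusion. BH is the case $T=1$ and $s_0=\alpha/m$, and the other two procedures are covered by Lemma~\ref{lem:identify}.

The two-stage procedure first applies $B^{\mathrm{up}}$ with slope $\alpha/((1+\alpha)m)\le s_0^*$ and obtains $r\le k$ rejections. If $r=0$, it stops. If $0<r<m$, it applies $B^{\mathrm{up}}$ with slope $\alpha/((1+\alpha)(m-r))$. For $r\le m/2$ we have $(1+\alpha)(m-r)\ge m-r+\alpha r$, so this slope is at most $s_r^*\le s_k^*$.
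\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We check that each inequality in the proof of \eqref{eq:main} is an equality. Fix $S$ with $|S|=r$, and let $\cR'$ be the frozen procedure.

Consider the vectors $p$ with $p_i=0$ for all $i\notin I_0$. This class is closed under discarding true hypotheses, and on it $\cR'(p)$ contains every false hypothesis. Hence \eqref{eq:balance} for $\cR'$ is an equality. Consequently, \eqref{eq:second} is an equality for $\cR'$, and the induction in \eqref{eq:compare} gives $M_S=M'_S$ on this class.

It remains to consider \eqref{eq:first}. Let $i\in I_0$ and fix $P_{-i}$ with $M'_S(P^i)>0$. Then $S\subseteq\cR'(P^i)$ by Lemma~\ref{lem:balance}, so $|\cR'(P)|\ge r$ for every value of $P_i$. By Lemma~\ref{lem:identify}, $\cR'(P)=B^{\mathrm{up}}(P;s_r^*)$. Let $K$ be the size of this set when $P_i=0$. By the definition of the step-up rule, $H_i$ is rejected if and only if $P_i\le s_r^*K$, and in that case there are exactly $K$ rejections. Since $s_r^*K<1$ and $P_i$ is uniform, \eqref{eq:loo} is an equality. Thus so is \eqref{eq:first}.

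Hence \eqref{eq:main} holds with equality. On $\{R<m\}$ the ratio in \eqref{eq:main} is $1/(1-\alpha)$. On $\{R=m\}$ it is $1$, and $1-\FDP=m_1/m$. Multiplying by $1-\alpha$ gives
\[
1-\alpha=1-\FDR-\alpha\,\frac{m_1}{m}\,\Prob(R=m),
\]
which is the stated formula.

Now let $\pi_0>\alpha$. Put
\[
d=\frac{m_0+\alpha m}{2},\qquad s=\frac{\alpha}{d},\qquad \rho=\frac{m-d}{1-\alpha},\qquad r=\lfloor\rho\rfloor.
\]
Since $\alpha m<d\le m$, we have $0\le\rho<m$, $sm<1$ and $s_r^*\le s$. If $R=m$, then $|B^{\mathrm{up}}(P;s_r^*)|>r$ by \eqref{eq:fixed}. So there is an integer $l\in(\rho,m]$ with $N(sl)\ge l$. Let $\widehat F$ be the empirical distribution function of the null p-values. Then $N(sl)=m_1+m_0\widehat F(sl)$. Using $m_0s<1$ and $1-s\rho=(m-\rho)/d$, we get
\begin{align*}
m_0\big(\widehat F(sl)-sl\big)&\ge\rho(1-m_0s)-m_1=(m-\rho)\,\frac{m_0-d}{d}\\
&=\frac{m(\pi_0-\alpha)^2}{2(1-\alpha)(\pi_0+\alpha)}\ge\frac{m(\pi_0-\alpha)^2}{2}.
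\end{align*}
The Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Massart} states that
\[
\Prob\Big(\sup_{x\in[0,1]}|\widehat F(x)-x|\ge\varepsilon\Big)\le2\exp(-2m_0\varepsilon^2)\qquad\text{for all }\varepsilon>0.
\]
Taking $\varepsilon=m(\pi_0-\alpha)^2/(2m_0)$ and using $m_0\le m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stepdown}]
The values \eqref{eq:beta} equal $js_{j-1}$ with $s_r=\alpha/(m+\beta-(1-\alpha)-(1-\alpha)r)$. For $\beta\ge1-\alpha$ these slopes are increasing and satisfy \eqref{eq:slopes}. Lemma~\ref{lem:identify}(b) and Theorem~\ref{theo:main} give FDR control. For $m=1$ and a uniform null p-value, the FDR is $\alpha/(\beta+\alpha)$, which exceeds $\alpha$ if $\beta<1-\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discard}]
Nothing is rejected if $D=\emptyset$. Fix $D_0\ne\emptyset$ with $\Prob(D=D_0)>0$. For $i\in D_0\cap I_0$, the event $\{D=D_0\}$ is the intersection of $\{P_i\le\tau\}$ with an event determined by $P_{-i}$. Therefore, conditionally on $D=D_0$, the vector $(P_i/\tau)_{i\in D_0}$ satisfies \eqref{eq:valid}. By Theorem~\ref{theo:main}, the conditional FDR is at most $\alpha$. Averaging over $D_0$ proves the claim.
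\end{proof}

\end{document}
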